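# A short proof of Weigandt's change-of-basis formulas for bumpless pipe dreams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weigandt expanded Grothendieck polynomials in Schubert polynomials, and conversely, as sums over bumpless pipe dreams. We prove both formulas at once, directly from the divided-difference definition. The proof is one branching identity for an antisymmetrizer, obtained from a geometric series and a Laplace expansion. It also gives the change of basis between Grothendieck polynomials with two arbitrary parameters.

## 1. Introduction

### Polynomials

Fix $n$, and let $\alpha,\beta$ be arbitrary elements of a field $K$ of characteristic $0$. Write $s_i=(i\ \,i{+}1)$, let $\ell(w)$ be the length of $w\in S_n$, and let $w_0$ be the longest permutation. Put $\partial_i f=(f-s_if)/(x_i-x_{i+1})$. The Grothendieck polynomials with parameter $\alpha$ [LS, FK] are defined by
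$$
\mathfrak G^{(\alpha)}_{w_0}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1},\qquad
\mathfrak G^{(\alpha)}_{ws_i}=\partial_i\big((1+\alpha x_{i+1})\,\mathfrak G^{(\alpha)}_w\big)\quad\text{if }w(i)>w(i+1).
\tag{1}
$$
The Schubert polynomials are $\mathfrak S_w=\mathfrak G_w^{(0)}$, and the usual Grothendieck polynomials are $\mathfrak G_w=\mathfrak G_w^{(-1)}$.

Beyond this definition we use one standard fact: the constant term of $\mathfrak G^{(\alpha)}_w$ is $1$ if $w=\mathrm{id}$ and $0$ otherwise. This holds because the lowest-degree part of $\mathfrak G^{(\alpha)}_w$ is $\mathfrak S_w$, which has degree $\ell(w)$, and $\mathfrak S_{\mathrm{id}}=1$.

### Diagrams

We name a tile by the sides (N, S, E, W) that its pipe joins. A *cross* carries both an NS pipe and a WE pipe.

A *bumpless pipe dream* (BPD) [LLS] is a tiling $B$ of the $n\times n$ grid by the tiles in the first row below, forming $n$ pipes that enter at the bottom and leave at the right. Its *co-BPD* $\check B$ [W] is obtained by the substitution shown. The pipes of $\check B$ enter at the top and leave at the right.

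| tile of $B$ | blank | NS | WE | cross | SE | WN |
|---|---|---|---|---|---|---|
| tile of $\check B$ | NS | blank | cross | WE | NE | WS |

Let $D$ be $B$ or $\check B$. Give the label $j$ to the pipe entering in column $j$. Propagate the labels along the pipes, with the rule that **at a cross, the smaller label leaves to the east**. Reading the right boundary from top to bottom gives a permutation $\delta(D)$.

Call a cross *redundant* if the larger label arrives from the west, so that the two labels turn instead of crossing. Let $d(D)$ be the number of redundant crosses, and let $\nu(B)$ be the number of WN tiles of $B$. The diagram $D$ is *reduced* if no two pipes cross twice.

### Previous work

The following are the two main theorems of [W].

**Theorem 1 (Weigandt).** *For every $w\in S_n$,*
$$
\mathfrak G_w=\sum_{\substack{\delta(B)=w\\ \check B\text{ reduced}}}(-1)^{\ell(\delta(\check B))-\ell(w)}\,\mathfrak S_{\delta(\check B)},
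\qquad\qquad
\mathfrak S_w=\sum_{\substack{\delta(B)=w\\ B\text{ reduced}}}\mathfrak G_{\delta(\check B)} .
$$

Weigandt's proof is the only one I know of; later work such as [AG] quotes the result from [W]. Her proof starts from the analogous formulas for ordinary pipe dreams, due to Lenart [Le] and Lascoux [La], which she reproves using Knutson's co-transition recurrence. It then transfers them to BPDs by showing that the Gao–Huang bijection preserves co-permutations. That step needs Huang's insertion algorithm [H], its compatibility with the bijection [GH], and a case analysis of the effect of insertion on co-BPDs.

### What is new

We give a direct proof that uses none of those results. It also uses no monomial formula for Schubert or Grothendieck polynomials, no Monk rule and no Bruhat order. Weigandt's theorem about the Gao–Huang bijection is bypassed, not reproved.

The argument proves the following common generalization of the two formulas, which appears to be new. With the convention $0^0=1$, put
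$$
\operatorname{wt}(B)=\alpha^{d(B)}\,(-\beta)^{d(\check B)}\,(\alpha-\beta)^{\nu(B)} .
$$

**Theorem 2.** *For every $w\in S_n$,*
$$
\mathfrak G^{(\alpha)}_w=\sum_{\delta(B)=w}\operatorname{wt}(B)\;\mathfrak G^{(\beta)}_{\delta(\check B)} .
$$

Section 2 rewrites the definitions column by column. Section 3 shows that a certain antisymmetrizer satisfies the same column recursion. Section 4 compares coefficients.

Several ingredients have precedents.

- Generating functions with values in a Hecke module go back to Fomin–Stanley [FS] and Fomin–Kirillov [FK].
- Kiritchenko, Smirnov and Timorin [KST] read two words from the two kinds of equalities in a Gelfand–Tsetlin pattern.
- The operators $R_i$ of Section 3 are used as in Nadeau–Spink–Tewari [NST].
- Lemma 5 is modelled on the determinantal proof of the branching rule for Schur polynomials. It is an operator-valued relative of the formulas of Fischer [Fi] and Aigner–Fischer [AF] for monotone triangles.

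## 2. Reading a BPD by columns

Let $M$ be the vector space with basis $\{e_w: w\in S_n\}$. Define operators, acting on the right, by
$$
e_wU_i=\begin{cases}e_{ws_i}&\text{if }w(i)<w(i+1),\\ \alpha\, e_w&\text{otherwise,}\end{cases}
\qquad
e_wV_i=\begin{cases}e_{ws_i}&\text{if }w(i)>w(i+1),\\ -\beta\, e_w&\text{otherwise.}\end{cases}
$$
Clearly $U_aU_b=U_bU_a$ and $V_aV_b=V_bV_a$ when $|a-b|\ge2$. On $M\otimes M$, the $U_i$ act on the first factor and the $V_i$ on the second.

For strictly increasing integer sequences $m=(m_1,\dots,m_{j-1})$ and $k=(k_1,\dots,k_j)$ with $1\le j\le n$, write $m\prec k$ if $k_a\le m_a\le k_{a+1}$ for all $a$. In that case set
$$
T(m,k)=(\alpha-\beta)^{\#\{a\,:\,k_a<m_a<k_{a+1}\}}\ \prod_{a\,:\,m_a=k_{a+1}}^{\searrow}U_a\ \prod_{a\,:\,m_a=k_a}^{\nearrow}V_{n-j+a}.
$$
The arrows indicate that $a$ decreases, or increases, from left to right in the product.

**Lemma 3.** *Summing over all BPDs of size $n$, we have*
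$$
\sum_B\operatorname{wt}(B)\,e_{\delta(B)}\otimes e_{\delta(\check B)}
=\sum_{\varnothing=k^0\prec k^1\prec\dots\prec k^n=(1,\dots,n)}(e_{\mathrm{id}}\otimes e_{w_0})\,T(k^0,k^1)\cdots T(k^{n-1},k^n).
\tag{2}
$$
*Moreover, $D\in\{B,\check B\}$ is reduced if and only if $d(D)=0$, and*
$$
\ell(\delta(\check B))-\ell(\delta(B))=d(B)+d(\check B)+\nu(B).
\tag{3}
$$

*Proof.* We first recall the usual encoding by monotone triangles. Number the rows from the top. Let $k^j$ list the rows in which a pipe of $B$ passes through the right side of column $j$. Each column adds one pipe, so $k^j$ has $j$ entries.

Consider column $j$, with lists $m$ on its left and $k$ on its right. The six tiles are exactly the solutions of $S+W=N+E$, where each letter is $1$ or $0$ according to whether that side is used. So the column is determined by $m$ and $k$: its tile in row $i$ has
$$
S=\#\{a:k_a\le i\}-\#\{a:m_a\le i\}.
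$$
These numbers all lie in $\{0,1\}$ exactly when $m\prec k$. Hence BPDs correspond bijectively to the chains in (2).

The tiles of column $j$ that use their W side lie in rows $m_1,\dots,m_{j-1}$. The one in row $m_a$ is

- a cross if $m_a=k_{a+1}$;
- a WE tile, and thus a cross of $\check B$, if $m_a=k_a$;
- a WN tile otherwise.

Now sweep $B$ column by column from the left, going *up* each column. Just before tile $(i,j)$, list the labels on the W sides of rows $1,\dots,i$ of column $j$, then on the S side of row $i$, then on the E sides of rows $i+1,\dots,n$, and append $j+1,\dots,n$. This list starts as $\mathrm{id}$, ends as $\delta(B)$, and changes only at crosses. A cross in row $m_a$ puts positions $a$ and $a+1$ in decreasing order, and it is redundant exactly when they already are. With weight $\alpha$ for a redundant cross, this is the action of $U_a$.

Sweep $\check B$ in the same way, but going *down* each column. Just before tile $(i,j)$, list $n,\dots,j+1$, then the labels on the E sides of rows $1,\dots,i-1$, the N side of row $i$, and the W sides of rows $i,\dots,n$. This list starts as $w_0$ and ends as $\delta(\check B)$. A cross in row $m_a$ puts positions $n-j+a$ and $n-j+a+1$ in increasing order, and it is redundant exactly when they already are. With weight $-\beta$ for a redundant cross, this is the action of $V_{n-j+a}$. This proves (2).

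In either sweep, until the first redundant cross, labels stay on their pipes, and two labels are out of their initial order exactly when their pipes have crossed. So the first redundant cross is the first repeated crossing of two pipes. Thus $D$ is reduced if and only if $d(D)=0$.

Finally, the sweeps show that $B$ has $\ell(\delta(B))+d(B)$ crosses and $\check B$ has $\binom n2-\ell(\delta(\check B))+d(\check B)$ crosses. Together with the $\nu(B)$ WN tiles, these account for the $\sum_j(j-1)=\binom n2$ tiles that use their W side. This gives (3). ∎

## 3. The branching identity

Put $H_v=\mathfrak G^{(-\beta)}_{vw_0}(-x_n,\dots,-x_1)$, and define the $M$-valued polynomials
$$
F=\sum_w\mathfrak G_w^{(\alpha)}e_w,\qquad G=\sum_vH_v\,e_v .
$$
For $0\le j\le n$, let
$$
F_j=F(x_1,\dots,x_j,0,\dots,0),\qquad G_j=G(0,\dots,0,x_1,\dots,x_j).
$$
In particular, $F_0=e_{\mathrm{id}}$ and $G_0=e_{w_0}$.

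We will use the fact that $\partial_af$ is symmetric in $x_a,x_{a+1}$, together with the Leibniz identities
$$
\partial_a(x_af)=f+x_{a+1}\partial_af,\qquad \partial_a(x_{a+1}f)=-f+x_a\partial_af .
\tag{4}
$$

**Lemma 4.** *For $1\le a<j\le n$,*
$$
F_jU_a=(1+\alpha x_a)\,\partial_aF_j,\qquad G_jV_{n-j+a}=(1+\beta x_{a+1})\,\partial_aG_j .
$$

*Proof.* It suffices to treat $j=n$ and then specialize. By (1) and (4),
$$
(1+\alpha x_a)\,\partial_a\mathfrak G^{(\alpha)}_w=\mathfrak G^{(\alpha)}_{ws_a}+\alpha\,\mathfrak G^{(\alpha)}_w\qquad\text{if }w(a)>w(a+1).
$$
If $w(a)<w(a+1)$, the left side is $0$, since $\mathfrak G_w^{(\alpha)}$ lies in the image of $\partial_a$. In both cases we get the coefficient of $e_w$ in $FU_a$.

Now replace $(\alpha,w,a)$ by $(-\beta,vw_0,n-a)$ and substitute $x_i\mapsto-x_{n+1-i}$. This shows that $(1+\beta x_{a+1})\partial_aH_v$ equals $H_{vs_a}-\beta H_v$ if $v(a)<v(a+1)$, and $0$ otherwise. That is the coefficient of $e_v$ in $GV_a$. ∎

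For a formal power series $f$ in $x_1,\dots,x_j$, possibly vector-valued, define
$$
A_jf=\frac{\sum_{\sigma\in S_j}\operatorname{sgn}(\sigma)\,f(x_{\sigma(1)},\dots,x_{\sigma(j)})}{\prod_{1\le a<b\le j}(x_a-x_b)},\qquad
R_if=f(x_1,\dots,x_{i-1},0,x_i,\dots,x_{j-1}).
$$
Then $A_jf$ is again a power series. The operator $A_j$ commutes with multiplication by symmetric series, and it kills any series that is symmetric in two of the variables. Setting $x_j=0$ and grouping the terms by $i=\sigma^{-1}(j)$ gives the Laplace expansion
$$
x_1\cdots x_{j-1}\,(A_jf)\big|_{x_j=0}=\sum_{i=1}^j(-1)^{j-i}A_{j-1}R_if .
\tag{5}
$$

Introduce the power series
$$
y_a=\frac{x_a}{1+\alpha x_a},\qquad z_a=\frac{x_a}{1+\beta x_a},\qquad t_a=\frac{1+\beta x_a}{1+\alpha x_a}.
$$
They satisfy
$$
y_a=z_at_a,\qquad 1-t_a=(\alpha-\beta)z_at_a.
\tag{6}
$$
For $k=(k_1<\dots<k_j)$, put
$$
t^{(k)}=\prod_{a=1}^jt_a^{\,k_a-a},\qquad \Psi_k=A_j\big(t^{(k)}\,F_j\otimes G_j\big).
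$$
Thus $\Psi_\varnothing=e_{\mathrm{id}}\otimes e_{w_0}$. Write $\Psi_k(0)\in M\otimes M$ for the constant term of $\Psi_k$.

**Lemma 5.** *For $k=(k_1<\dots<k_j)$ with $1\le j\le n$,*
$$
\Psi_k(0)=\sum_{m\prec k}\Psi_m(0)\,T(m,k).
$$

*Proof.* Abbreviate $F'=F_{j-1}$, $G'=G_{j-1}$ and $\bar V_a=V_{n-j+a}$. To keep track of the order of the operators, take commuting symbols $p_a,q_a$ for $1\le a<j$. For disjoint sets $I,J\subseteq\{1,\dots,j-1\}$, define
$$
\mathcal N\Big(\prod_{a\in I}p_a\prod_{a\in J}q_a\Big)=
\begin{cases}
0&\text{if }a\in I\text{ and }a+1\in J\text{ for some }a,\\[2pt]
\displaystyle\prod_{a\in I}^{\searrow}U_a\prod_{a\in J}^{\nearrow}\bar V_a&\text{otherwise,}
\end{cases}
$$
and extend $\mathcal N$ linearly over power series. Put
$$
Q_a=t_a^{\,k_a-a}(1+z_aq_a),\qquad P_a=t_a^{\,k_{a+1}-a-1}(1-y_ap_a).
$$
We evaluate
$$
\Omega=A_{j-1}\Big((F'\otimes G')\;\mathcal N\Big(\prod_{a=1}^{j-1}(Q_a-P_a)\Big)\Big)
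$$
in two ways.

**First evaluation: a geometric series.** By (6),
$$
Q_a-P_a=z_a\Big(t_a^{\,k_a-a}\,q_a+(\alpha-\beta)\sum_{k_a<\mu<k_{a+1}}t_a^{\,\mu-a}+t_a^{\,k_{a+1}-a}\,p_a\Big).
$$
Multiplying these expressions gives one term for each integer sequence $m$ with $k_a\le m_a\le k_{a+1}$ for all $a$. Such a sequence fails to be strictly increasing exactly when $m_a=k_{a+1}=m_{a+1}$ for some $a$. Its term then contains $p_aq_{a+1}$ and is killed by $\mathcal N$. For the remaining sequences $m\prec k$, the map $\mathcal N$ sends the term to $z_1\cdots z_{j-1}\,t^{(m)}\,T(m,k)$. Since $z_1\cdots z_{j-1}$ is symmetric,
$$
\Omega=z_1\cdots z_{j-1}\sum_{m\prec k}\Psi_m\,T(m,k).
\tag{7}
$$

**Second evaluation: a Laplace expansion.** Expand the product by choosing $Q_a$ or $-P_a$ from each factor. We claim that any term containing $P_aQ_{a+1}$ for some $a$ contributes $0$ to $\Omega$.

Write such a term as $P_aQ_{a+1}X$. The factor $X$ involves no $x_b$, $p_b$ or $q_b$ with $b\in\{a,a+1\}$. So, in the ordered products, $U_a$ and $\bar V_{a+1}$ commute with all the operators to their left. The summand containing $p_aq_{a+1}$ is killed by $\mathcal N$. Therefore
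$$
\mathcal N(P_aQ_{a+1}X)=(t_at_{a+1})^{k_{a+1}-a-1}\,\big(1-y_aU_a+z_{a+1}\bar V_{a+1}\big)\,\mathcal N(X).
$$
By Lemma 4 with $j-1$ in place of $j$, and then by (4),
$$
\begin{aligned}
(F'\otimes G')\big(1-y_aU_a+z_{a+1}\bar V_{a+1}\big)
&=F'\otimes G'-x_a\,\partial_aF'\otimes G'+x_{a+1}\,F'\otimes\partial_aG'\\
&=x_ax_{a+1}\,\partial_aF'\otimes\partial_aG'-\partial_a(x_{a+1}F')\otimes\partial_a(x_aG').
\end{aligned}
$$
This is symmetric in $x_a,x_{a+1}$, as are $t_at_{a+1}$ and $\mathcal N(X)$. So $A_{j-1}$ kills the term, proving the claim.

The only terms left are $(-1)^{j-i}\,Q_1\cdots Q_{i-1}P_i\cdots P_{j-1}$ for $1\le i\le j$. To identify them, note that
$$
R_a\partial_af=R_{a+1}\partial_af=\frac{R_{a+1}f-R_af}{x_a}.
$$
Applying $R_{a+1}$ to the first identity of Lemma 4 and $R_a$ to the second therefore gives
$$
R_aF_j=(R_{a+1}F_j)(1-y_aU_a),\qquad R_{a+1}G_j=(R_aG_j)(1+z_a\bar V_a).
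$$
Since $R_jF_j=F'$ and $R_1G_j=G'$, it follows that
$$
R_iF_j=F'\prod_{i\le a<j}^{\searrow}(1-y_aU_a),\qquad R_iG_j=G'\prod_{1\le a<i}^{\nearrow}(1+z_a\bar V_a).
$$
Also $R_i\,t^{(k)}=\prod_{1\le a<i}t_a^{\,k_a-a}\prod_{i\le a<j}t_a^{\,k_{a+1}-a-1}$. No product $p_aq_{a+1}$ occurs in the remaining terms, so
$$
(F'\otimes G')\,\mathcal N(Q_1\cdots Q_{i-1}P_i\cdots P_{j-1})=R_i\big(t^{(k)}F_j\otimes G_j\big).
$$
By (5), we conclude that
$$
\Omega=x_1\cdots x_{j-1}\,\Psi_k\big|_{x_j=0}.
\tag{8}
$$

Equate (7) and (8), divide by $x_1\cdots x_{j-1}$, and take constant terms. Each $z_a/x_a$ has constant term $1$, so the lemma follows. ∎

## 4. Proofs of the theorems

*Proof of Theorem 2.* Write $\langle f\rangle=(A_nf)(0)$. Since $t^{(1,\dots,n)}=1$, we have $\Psi_{(1,\dots,n)}(0)=\langle F\otimes G\rangle$. Iterating Lemma 5 shows that this equals the right side of (2). Comparing coefficients of $e_w\otimes e_v$ gives
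$$
\big\langle\mathfrak G^{(\alpha)}_w\,H_v\big\rangle=\sum_{\delta(B)=w,\ \delta(\check B)=v}\operatorname{wt}(B).
\tag{9}
$$

The polynomial $H_v$ does not depend on $\alpha$. Apply (9) with $\alpha=\beta$, so that only BPDs without WN tiles contribute. In such a BPD every pipe turns exactly once. There is one such BPD for each permutation $u$, with its turns in the cells $(i,u(i))$. The pipes of its co-BPD also turn exactly once, in the same cells. Both diagrams are therefore reduced with permutation $u$, and the weight is $1$. Thus (9) contains the orthogonality relation
$$
\big\langle\mathfrak G^{(\beta)}_u\,H_v\big\rangle=\begin{cases}1&\text{if }u=v,\\0&\text{otherwise.}\end{cases}
\tag{10}
$$

Let $L$ be the span of the $n!$ monomials dividing $x_1^{n-1}\cdots x_{n-1}$. If $f\in L$, then $(1+\alpha x_{i+1})f$ has degree at most $n-i$ in each of $x_i$ and $x_{i+1}$, and $\partial_i$ lowers both bounds by one. So by (1), all the $\mathfrak G^{(\alpha)}_w$ lie in $L$, and likewise all the $\mathfrak G^{(\beta)}_u$.

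By (10), the $n!$ polynomials $\mathfrak G^{(\beta)}_u$ are linearly independent, so they form a basis of $L$. Again by (10), the coefficient of $\mathfrak G^{(\beta)}_v$ in any $f\in L$ is $\langle fH_v\rangle$. Taking $f=\mathfrak G_w^{(\alpha)}$ and using (9) proves the theorem. ∎

*Proof of Theorem 1.* Take $(\alpha,\beta)=(-1,0)$ in Theorem 2. By Lemma 3, $\operatorname{wt}(B)=0$ unless $\check B$ is reduced, and in that case (3) gives
$$
\operatorname{wt}(B)=(-1)^{d(B)+\nu(B)}=(-1)^{\ell(\delta(\check B))-\ell(w)}.
$$
This is the first formula.

Now take $(\alpha,\beta)=(0,-1)$. Then $\operatorname{wt}(B)$ is $1$ if $B$ is reduced and $0$ otherwise. This is the second formula. ∎

**Example.** The permutation $1423$ has three BPDs, with co-permutations $1423$, $2413$ and $3412$. Their triples $(d(B),d(\check B),\nu(B))$ are $(0,0,0)$, $(0,0,1)$ and $(0,1,1)$. Theorem 2 gives
$$
\mathfrak G^{(\alpha)}_{1423}=\mathfrak G^{(\beta)}_{1423}+(\alpha-\beta)\,\mathfrak G^{(\beta)}_{2413}-\beta(\alpha-\beta)\,\mathfrak G^{(\beta)}_{3412}.
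$$
This agrees with the explicit polynomials
$$
\mathfrak G^{(\alpha)}_{1423}=x_1^2+x_1x_2+x_2^2+\alpha x_1x_2(x_1+x_2),\qquad
\mathfrak G^{(\beta)}_{2413}=x_1x_2(x_1+x_2+\beta x_1x_2),\qquad
\mathfrak G^{(\beta)}_{3412}=x_1^2x_2^2 .
$$
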